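\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypM}{Hypothesis (M)}
\newtheorem*{hypS}{Hypothesis (S)}
\newtheorem*{hypR}{Hypothesis (R)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\kD}{\mathfrak D}
\newcommand{\uhat}{\hat u}
\newcommand{\Phat}{\widehat P}
\newcommand{\Ehat}{\widehat E}
\newcommand{\Xtil}{\widetilde X}
\newcommand{\Ztil}{\widetilde Z}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the quenched CLT]{A short proof of the almost sure
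functional central limit theorem for ballistic random walk in random
environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37, 60F17}
\keywords{Random walk in random environment, ballistic, quenched invariance
principle, regeneration, last-exit decomposition}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quenched invariance principle
of Rassoul-Agha and Sepp\"al\"ainen for directionally transient walks with
bounded steps in an i.i.d.\ environment on $\Z^d$, $d\ge2$. No ellipticity
is assumed, and the regeneration time needs a moment of some order above
$3$ instead of above $176d$. The key is a last-exit decomposition, which
shows that two walks in a common environment seldom enter a half-space at
the same site. Neither joint regeneration times nor an invariant measure
for the environment process is used.
\end{abstract}

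\maketitle

\section{Introduction and main result}

This paper contains a short proof of the quenched functional central limit
theorem (CLT) that Rassoul-Agha and Sepp\"al\"ainen \cite{RS} established
for ballistic random walk in random environment on $\Z^d$, $d\ge2$. We first
recall the model. An environment $\w$ attaches to each site $x\in\Z^d$ a
probability vector $\w_x=(\w_{x,z})_{z\in\Z^d}$. These vectors are i.i.d.\
under a measure $\P$. Given $\w$, the walk $X=(X_n)_{n\ge0}$ is the Markov
chain with transition probabilities $\pi_{x,y}=\w_{x,y-x}$. Its law from the
initial site $x$ is the \emph{quenched} law $P^\w_x$. The \emph{averaged}
law is $P_x=\P(d\w)P^\w_x(dX)$, and the same symbol denotes its marginal on
paths. The corresponding expectations are $\E$, $E^\w_x$ and $E_x$.

Throughout, the walk is transient in a fixed direction $\uhat\in\Z^d$:
\begin{equation}\label{trans}
P_0\{X_n\cdot\uhat\to\infty\}=1.
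\end{equation}
Following Sznitman and Zerner \cite{SZ}, call $s\ge1$ a \emph{regeneration
time} if
\[
\max_{i<s}X_i\cdot\uhat<X_s\cdot\uhat=\min_{i\ge s}X_i\cdot\uhat .
\]
List these times as $\tau_1<\tau_2<\cdots$ and put $\tau_0=0$. Let
$\cJ=\{z:\E\pi_{0,z}>0\}$ be the set of possible steps. There are three
hypotheses.

\begin{hypM}
$E_0[\tau_1^{p_0}]<\infty$ for some $p_0>3$.
\end{hypM}

\begin{hypS}
There is a finite $r_0$ such that $|z|\le r_0$ for all $z\in\cJ$.
\end{hypS}

\begin{hypR}
No line through the origin contains $\cJ$, and
$\P\{\exists z:\pi_{0,0}+\pi_{0,z}=1\}<1$.
\end{hypR}

The walk then has a deterministic limiting velocity $v$, and we set
\[
B_n(t)=n^{-1/2}\bigl(X_{[nt]}-[nt]v\bigr),\qquad t\ge0.
\]

\begin{theorem}\label{main}
Let $d\ge2$, and assume \eqref{trans}, {\rm(M)}, {\rm(S)} and {\rm(R)}. For
$\P$-almost every $\w$, the law of $B_n$ under $P^\w_0$ converges weakly on
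the Skorohod space $D_{\R^d}[0,\infty)$ to the law of a Brownian motion. Its
diffusion matrix $\kD$ does not depend on $\w$. Moreover, $u^t\kD u=0$ if
and only if $u$ is orthogonal to the span of $\{x-y:x,y\in\cJ\}$.
\end{theorem}

Formulas for $v$ and $\kD$ appear in \eqref{vD}. Theorem 1.1 of \cite{RS} is
the same statement with $p_0>176d$ in Hypothesis (M). Hypotheses (S) and (R)
are unchanged. As explained in \cite{RS}, the conclusion can fail without
(R). Here (R) enters only through two explicit constructions of paths, in
Lemmas \ref{degen} and \ref{fork}.

\medskip

We now describe the earlier proofs and what is borrowed from them.

(i) The proof in \cite{RS} constructs an ergodic invariant measure for the
environment seen from the walker. A martingale approximation theorem then
reduces the CLT to a variance bound for the quenched mean, and this is
reduced in turn to counting the intersections of two walks in one
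environment. The count uses joint regeneration times, a coupling of the
resulting Markov chain with a symmetric random walk, and a Green function
estimate for that chain.

(ii) Bolthausen and Sznitman \cite{BS} showed how to pass from the averaged
CLT to the quenched one by bounding the variances of quenched expectations
of Lipschitz functionals. Berger and Zeitouni \cite{BZ} carried this out in
all dimensions $d\ge2$, without an invariant measure, for uniformly elliptic
nearest-neighbor walks. They assume forty moments when $d=2,3$, and fewer in
higher dimensions. Bouchet, Sabot and Soares dos Santos \cite{BSS} work
under (S) and (R) with just over two moments, but they add Sznitman's
condition $(T)_\gamma$, and their intersection bound is built on the joint
regeneration machinery of \cite{RS}. Joint regeneration is also used in the
recent work \cite{OAI} on ballisticity, which compares two walks at their
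first visits to hyperplanes.

(iii) Our proof follows the route in (ii), and its closest predecessors are
\cite[Section 4]{BZ} and \cite[Section 4]{BSS}. From them we take the
martingale decomposition of a Lipschitz functional and the device of cutting
a piece out of the path, in the form given in \cite{BSS}. We also owe to
\cite[Lemma 4.2]{BZ} the principle that meetings are rare because they tend
to be followed by long separations, which can be studied in independent
environments; see also \cite[Section 2.2]{Per}. Last-exit decompositions go
back at least to Dvoretzky and Erd\H os \cite{DE}, and chaining an estimate
over geometric scales is a standard technique.

The simplification comes from counting only those meetings in which the two
walks first enter a half-space at the same site. A finite-dependence
argument shows that this count controls the variance. At such a meeting the
environment ahead is unexplored, so the last-exit decomposition is exact and
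the walks never have to regenerate together. The remaining input is a lower
bound on one escape probability, and the averaged CLT supplies it. Apart
from textbook facts on weak convergence and Brownian motion, everything used
is proved below.

The next section sets up the regeneration structure and ends with a plan of
the proof.

\section{Preliminaries for the proof}\label{prelim}

The \emph{level} of a site $x$ is the integer $\ell(x)=x\cdot\uhat$. Put
$R=\max_{z\in\cJ}|\ell(z)|$. By \eqref{trans} we can fix a step $a\in\cJ$
with $\ell(a)>0$. Constants $0<c,C<\infty$ may vary from one occurrence to
the next. We write $X_{0,n}=(X_0,\dots,X_n)$. A finite path
$\sigma=(\sigma_0,\dots,\sigma_s)$ has weight
$P^\w(\sigma)=\prod_{i<s}\pi_{\sigma_i,\sigma_{i+1}}$, which depends only on
the sites from which $\sigma$ takes a step. Paths are sometimes spelled as
words in their steps, so $a^3b$ means three $a$-steps followed by a
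$b$-step.

For integers $k\ge0$ define
\[
\gamma_k=\inf\{n\ge0:\ell(X_n)\ge k\},\qquad Z_k=X_{\gamma_k},\qquad
\beta=\inf\{n\ge0:\ell(X_n)<\ell(X_0)\}.
\]
We call $Z_k$ the \emph{entry point} at level $k$. For a walk from $0$ it
satisfies $k\le\ell(Z_k)<k+R$. Let $\cF_k=\sigma\{\w_x:\ell(x)<k\}$ for
$k\ge1$, and let $\cF_0$ be trivial. Then the law of $X_{0,\gamma_k}$ under
$P^\w_0$ is $\cF_k$-measurable for every $k\ge0$.

Let $\rho_k$ be the first regeneration time at which the level exceeds $k$,
so that $\rho_0=\tau_1$ for a walk from $0$. The path after this time is
$Y^k=(X_{\rho_k+i}-X_{\rho_k})_{i\ge0}$. The next lemma is a form of the
renewal property of \cite{SZ}.

\begin{lemma}\label{regen}
Let $k\ge0$, let the finite path $\sigma$ from $0$ be a possible value of
$X_{0,\rho_k}$, and let $\cB$ be a measurable set of paths. Then
\begin{equation}\label{renew}
P_0\{X_{0,\rho_k}=\sigma,\ Y^k\in\cB\mid\cF_{k+1}\}
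=\E[P^\w(\sigma)\mid\cF_{k+1}]\;P_0\{\beta=\infty,\ X\in\cB\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ have length $s$ and endpoint $x$. Then $\ell(x)>k$, and all
earlier sites of $\sigma$ have level below $\ell(x)$. Suppose a path follows
$\sigma$ and never drops below level $\ell(x)$ afterwards. Then $s$ is a
regeneration time, and $\sigma$ alone decides which earlier times are
regeneration times. Hence $\rho_k=s$. So the event in \eqref{renew} has
quenched probability
\[
P^\w(\sigma)\,P^\w_x\{\beta=\infty,\ X-x\in\cB\}.
\]
The second factor depends only on sites of level at least $\ell(x)$. The
first factor and $\cF_{k+1}$ involve only sites of lower level.
\end{proof}

Take $k=0$ and sum over $\sigma$. Since $\tau_1<\infty$ almost surely, we
get $q:=P_0\{\beta=\infty\}>0$. We also find that $Y^0$ is independent of
$X_{0,\tau_1}$ and has law $\Phat=P_0(\,\cdot\mid\beta=\infty)$. The same is
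true under $\Phat$, because $X_{0,\tau_1}$ determines whether
$\beta=\infty$. By iteration all the $\tau_i$ and $\rho_k$ are finite, and
the pieces of path between successive $\tau_i$ are i.i.d.\ under $\Phat$.
Under $P_0$ they are independent, and all but the first have the same law as
under $\Phat$. In particular, the durations $T_i=\tau_{i+1}-\tau_i$ satisfy
\begin{equation}\label{mom}
\sup_{i\ge0}E_0[T_i^{p_0}]\le q^{-1}E_0[\tau_1^{p_0}]<\infty .
\end{equation}
With $\Ehat$ denoting expectation under $\Phat$, set
\begin{equation}\label{vD}
v=\frac{\Ehat X_{\tau_1}}{\Ehat\tau_1},\qquad
\kD=\frac{\Ehat\bigl[(X_{\tau_1}-\tau_1v)(X_{\tau_1}-\tau_1v)^t\bigr]}
{\Ehat\tau_1}.
\end{equation}
Note that $\ell(v)>0$.

From now on $B_n$ stands for the linear interpolation of the values
$B_n(i/n)$, $i\ge0$. This changes the process by at most $2r_0n^{-1/2}$, so
it suffices to prove convergence in $C([0,T],\R^d)$ for each positive
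integer $T$.

The averaged limit theorems follow as in \cite{SZ,Sz}. Apart from the first
one, the increments of $X_{\tau_i}-\tau_iv$ are i.i.d.\ and centered, with
covariance $\Ehat[\tau_1]\kD$. Almost surely $\tau_i/i\to\Ehat\tau_1$ and,
by \eqref{mom}, $\max_{i\le n}T_i=o(\sqrt n)$. Thus $X_n/n\to v$ almost
surely, and Donsker's theorem with a random time change \cite{Bil} gives
\begin{equation}\label{aclt}
B_n\Rightarrow B\quad\text{under both $P_0$ and $\Phat$,}
\end{equation}
where $B$ is a Brownian motion with diffusion matrix $\kD$.

We can already prove the last assertion of Theorem \ref{main}. The method of
testing $\kD$ on explicit paths is that of \cite[Section 2]{RS}.

\begin{lemma}\label{degen}
For $u\in\R^d$ the following are equivalent: {\rm(a)} $u^t\kD u=0$;
{\rm(b)} $u\cdot z=u\cdot v$ for all $z\in\cJ$; {\rm(c)} $u\cdot(x-y)=0$ for
all $x,y\in\cJ$.
\end{lemma}

\begin{proof}
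Clearly (b) implies (c). Under (c), $u\cdot X_n=n\,u\cdot a$ for all $n$,
and (a) follows from \eqref{vD}.

Assume (a) and put $\psi(z)=u\cdot(z-v)$. Then $\Phat$-almost surely the sum
of $\psi$ over the steps taken before any regeneration time is zero. Call a
path $\sigma$ from $0$ \emph{good} if $\E P^\w(\sigma)>0$, its levels are
nonnegative, and its last site is strictly higher than all earlier ones.
With probability $q\,\E P^\w(\sigma)>0$ the walk follows a good path
$\sigma$ and regenerates at its end, and then $\beta=\infty$. Hence $\psi$
sums to zero along every good path.

By (R) there is $b\in\cJ\setminus\R a$. For $M>3R$ the paths
\[
a,\qquad a^Mza^M\quad(z\in\cJ\setminus\R a),\qquad
a^Mbzba^M\quad(z\in\cJ\cap\R a,\ z\ne0)
\]
are self-avoiding and good. Taken in this order, they show that $\psi=0$ on
$\cJ\setminus\{0\}$. Suppose finally that $0\in\cJ$. Transience forces
$\pi_{0,0}<1$ almost surely, so $\E[\pi_{0,0}\pi_{0,z}]>0$ for some $z\ne0$.
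In the path listed for this $z$, insert a $0$-step just before a $z$-step.
The result is again good, so $\psi(0)=0$.
\end{proof}

The rest of the proof concerns the quenched distribution of the entry
points. Put
\[
\mu_k(x)=P^\w_0\{Z_k=x\},\qquad I_n=\sum_{k=0}^n\E\sum_x\mu_k(x)^2 .
\]
Thus $I_n$ is the expected number of levels $k\le n$ at which two
independent walks in a common environment have the same entry point. There
are two stages.

(i) Section \ref{reduction} bounds the variance of a quenched expectation in
terms of $I_n$, and deduces Theorem \ref{main} from the estimate
\begin{equation}\label{goal}
I_n\le Cn^{2/3},\qquad n\ge1.
\end{equation}

(ii) Section \ref{bound} proves \eqref{goal}. The one path construction it
needs is in Appendix \ref{app}.

\section{Reduction to common entry points}\label{reduction}

\begin{proposition}\label{variance}
Let $T$ be a positive integer and let $F$ be a bounded function on
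$C([0,T],\R^d)$ that is $1$-Lipschitz for the uniform norm. There is a
constant $C$ such that, for all $n\ge1$ and all real $m\ge1$,
\[
\Var_\P\bigl(E^\w_0[F(B_n)]\bigr)\le
C\bigl(m^{d+2}n^{-1}I_{RTn}+m^{3-p_0}\bigr).
\]
\end{proposition}

\begin{proof}
Write $F(B_n)=F_n(X)$ as a function of the path, and let $N=RTn$. The first
$Tn$ steps are taken from sites of level below $N$, so $E^\w_0[F_n(X)]$ is
$\cF_N$-measurable. By orthogonality of martingale increments,
\begin{equation}\label{mart}
\Var_\P\bigl(E^\w_0[F_n(X)]\bigr)=\sum_{k=0}^{N-1}
\E\Var\bigl(E_0[F_n(X)\mid\cF_{k+1}]\bigm|\cF_k\bigr).
\end{equation}

\emph{Step 1: cutting out level $k$.} Fix $k$ and put $t_k=\rho_k-\gamma_k$.
Let $X'$ be the path that follows $X_{0,\gamma_k}$ and then takes the steps
of $Y^k$. It is obtained by deleting $t_k$ consecutive steps from $X$. Hence
$|X_i-X'_i|\le2r_0t_k$ for all $i$, and $\Delta=F_n(X)-F_n(X')$ satisfies
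\begin{equation}\label{delta}
|\Delta|\le2r_0t_kn^{-1/2}.
\end{equation}
By Lemma \ref{regen}, conditionally on $\cF_{k+1}$ the path $Y^k$ has law
$\Phat$ and is independent of $X_{0,\gamma_k}$. The conditional law of
$X_{0,\gamma_k}$ is $\cF_k$-measurable. Therefore
$E_0[F_n(X')\mid\cF_{k+1}]$ is $\cF_k$-measurable, and we may replace
$F_n(X)$ by $\Delta$ in the $k$th term of \eqref{mart}. Write
$E_0[\Delta\mid\cF_{k+1}]=\sum_xg_{k,x}+h_k$, where
\[
g_{k,x}=E_0[\Delta;\ Z_k=x,\ t_k\le m\mid\cF_{k+1}],\qquad
h_k=E_0[\Delta;\ t_k>m\mid\cF_{k+1}].
\]
The $k$th term of \eqref{mart} is then at most
$2\,\E\Var(\sum_xg_{k,x}\mid\cF_k)+2\,\E h_k^2$.

\emph{Step 2: short cuts.} By \eqref{delta},
$|g_{k,x}|\le2r_0mn^{-1/2}\mu_k(x)$, and this bound is $\cF_k$-measurable.
Since $\Delta$ is a function of $(X_{0,\rho_k},Y^k)$, Lemma \ref{regen}
gives
\[
g_{k,x}=\sum_\sigma c(\sigma)\,\E[P^\w(\sigma)\mid\cF_{k+1}]
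\]
with bounded deterministic coefficients $c(\sigma)$. The sum is over the
possible values $\sigma$ of $X_{0,\rho_k}$ that have entry point $x$ at
level $k$ and end at most $m$ steps later. The weight of such a path up to
its entry point is $\cF_k$-measurable, and the rest of the path stays within
distance $r_0m$ of $x$. Because $\P$ is a product measure, $g_{k,x}$ is
therefore measurable with respect to $\cF_k\vee\sigma\{\w_y:|y-x|\le r_0m\}$.
So, given $\cF_k$, the variables $g_{k,x}$ and $g_{k,y}$ are independent
when $|x-y|>2r_0m$. Using $2\mu_k(x)\mu_k(y)\le\mu_k(x)^2+\mu_k(y)^2$, we
obtain
\[
\Var\Bigl(\sum_xg_{k,x}\Bigm|\cF_k\Bigr)
\le\frac{Cm^2}{n}\sum_{|x-y|\le2r_0m}\mu_k(x)\mu_k(y)
\le\frac{Cm^{d+2}}{n}\sum_x\mu_k(x)^2 .
\]
The expectations of these terms sum over $k<N$ to at most
$Cm^{d+2}n^{-1}I_N$.

\emph{Step 3: long cuts.} For each $k<N$ there is a unique $i$ with
$\ell(X_{\tau_i})\le k<\ell(X_{\tau_{i+1}})$, and $i<N$. For this $i$ we
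have $\tau_i\le\gamma_k\le\rho_k=\tau_{i+1}$, so $t_k\le T_i$. A given $i$
arises from at most $RT_i$ values of $k$. By Jensen's inequality,
\eqref{delta} and \eqref{mom},
\[
\sum_{k<N}\E h_k^2\le\frac Cn\sum_{k<N}E_0[t_k^2;\ t_k>m]
\le\frac Cn\sum_{i<N}E_0[T_i^3;\ T_i>m]\le Cm^{3-p_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming \eqref{goal}]
This is the subsequence argument of \cite[Lemma 4.1]{BS}. Take
$m=n^{1/(3(d+p_0-1))}$ in Proposition \ref{variance}. Together with
\eqref{goal} this gives
\[
\Var_\P\bigl(E^\w_0[F(B_n)]\bigr)\le Cn^{-\eta},\qquad
\eta=\frac{p_0-3}{3(d+p_0-1)}>0 .
\]
Let $n_j=j^\kappa$ with an integer $\kappa>1/\eta$. The variances are
summable along $(n_j)$, so by \eqref{aclt} the expectations
$E^\w_0[F(B_{n_j})]$ converge $\P$-almost surely to the expectation of
$F(B)$. On a separable metric space, countably many bounded $1$-Lipschitz
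functions determine weak convergence. Hence, for $\P$-almost every $\w$ and
every $T$, $B_{n_j}\Rightarrow B$ in $C([0,T],\R^d)$ under $P^\w_0$.

For $n_{j-1}<n\le n_j$ we have $B_n(t)=s^{-1/2}B_{n_j}(st)$, where
$s=n/n_j\le1$ tends to $1$ as $n\to\infty$. As $s\uparrow1$, the maps
$f\mapsto s^{-1/2}f(s\,\cdot)$ converge to the identity uniformly on compact
subsets of $C([0,T],\R^d)$. By tightness of $(B_{n_j})$, the whole sequence
$B_n$ converges weakly to $B$ under $P^\w_0$. The statement about degeneracy
is Lemma \ref{degen}.
\end{proof}

\section{Bound on common entry points}\label{bound}

It remains to prove \eqref{goal}. Let $X$ and $\Xtil$ be walks from $x$ and
$y$ that are independent given a common environment, and let
$P_{x,y}=\E[P^\w_x\otimes P^\w_y]$ be their averaged law. Quantities
attached to $\Xtil$ carry a tilde. In this notation
\[
I_n=\sum_{k=0}^nP_{0,0}\{Z_k=\Ztil_k\}.
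\]

Let $\Theta_k=(X_{\gamma_k+\,\cdot\,},\Xtil_{\tilde\gamma_k+\,\cdot\,})$ be
the pair of walks restarted at their entry points at level $k$. Suppose the
event $\cA$ is determined by $(X_{0,\gamma_k},\Xtil_{0,\tilde\gamma_k})$,
and $P^\w_x\otimes P^\w_y(\cB)$ depends only on sites of level at least $k$.
The quenched strong Markov property and the product form of $\P$ give
\begin{equation}\label{restart}
P_{0,0}\{\cA,\ (Z_k,\Ztil_k)=(x,y),\ \Theta_k\in\cB\}
=P_{0,0}\{\cA,\ (Z_k,\Ztil_k)=(x,y)\}\,P_{x,y}(\cB).
\end{equation}

We shall show that two walks from the same site have a fair chance of
separating and staying apart. The first lemma starts the separation. It is
proved in Appendix \ref{app}.

\begin{lemma}\label{fork}
There is a vector $w\in\R^d$ with $w\cdot v=0$ and $2w^t\kD w=\ell(v)$ such
that, for infinitely many positive integers $K$,
\begin{equation}\label{forkevent}
P_{0,0}\bigl\{\beta>\gamma_K,\ \tilde\beta>\tilde\gamma_K,\
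|w\cdot(Z_K-\Ztil_K)|\ge\sqrt K\,\bigr\}>0 .
\end{equation}
\end{lemma}

The second lemma carries the separation from one scale to the next. For
$k\ge1$ let
\[
S_k=\bigl\{(x,y):\ \ell(x),\ell(y)\in[k,k+R),\
|w\cdot(x-y)|\ge\sqrt k\,\bigr\}.
\]
Given an integer $A\ge2$, let $\cE_k$ be the event that the paths
$X_{0,\gamma_{Ak}}$ and $\Xtil_{0,\tilde\gamma_{Ak}}$ have no site in
common, that both stay at or above level $k$, and that
$(Z_{Ak},\Ztil_{Ak})\in S_{Ak}$.

\begin{lemma}\label{scale}
There are $A\ge2$ and $k_0$ such that $P_{x,y}(\cE_k)\ge A^{-2/3}$ for all
$k\ge k_0$ and $(x,y)\in S_k$.
\end{lemma}

\begin{proof}
By symmetry we may assume $w\cdot(x-y)\ge\sqrt k$. Disjoint paths have
independent weights, so on $\cE_k$ the common environment can be replaced by
two independent ones. Restricting further to $\beta=\tilde\beta=\infty$
gives
\begin{equation}\label{indep}
P_{x,y}(\cE_k)=P_x\otimes P_y(\cE_k)
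\ge q^2\,\Phat\otimes\Phat\{(x+X,\,y+\Xtil)\in\cE_k\}.
\end{equation}
Under $\Phat\otimes\Phat$ the two shifted paths automatically stay at or
above level $k$.

Fix $A$ and write $\lambda=\ell(v)$. By \eqref{aclt} and Skorohod's
representation theorem \cite{Bil}, we can realize one pair $(X,\Xtil)$ of
law $\Phat\otimes\Phat$ for each $k$, on a common probability space, so that
$(B_k,\widetilde B_k)$ converges almost surely and locally uniformly to a
pair $(B,\widetilde B)$ of independent Brownian motions. Put
$U(t)=w\cdot B(t/\lambda)$ and $\widetilde U(t)=w\cdot\widetilde B(t/\lambda)$.
By the normalization of $w$, the process $W=U-\widetilde U$ is a standard
Brownian motion. Since $w\cdot v=0$, almost surely and uniformly in
$0\le i\le Ak/\lambda$,
\[
\ell(X_i)=\lambda i+o(k),\qquad
k^{-1/2}\,w\cdot X_i=U(\lambda i/k)+o(1),
\]
and likewise for $\Xtil$.

By the first relation, both shifted paths reach level $Ak$ at times
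$(A-1)k/\lambda+o(k)$. Also, if $x+X_i=y+\Xtil_j$ by these times, then
$i-j=o(k)$. By the second relation, whenever $i-j=o(k)$,
\[
k^{-1/2}\,w\cdot\bigl((x+X_i)-(y+\Xtil_j)\bigr)\ge1+W(\lambda i/k)-o(1).
\]
All error terms are uniform in $(x,y)$. Consider the event
\[
H=\bigl\{1+W>0\text{ on }[0,A-1],\quad 1+W(A-1)>\sqrt A\,\bigr\}.
\]
On $H$, for all large $k$, the right-hand side above is positive until the
paths reach level $Ak$, and it exceeds $\sqrt A$ when they do. The shifted
paths are then disjoint and their entry points at level $Ak$ form a pair in
$S_{Ak}$. So \eqref{indep} and Fatou's lemma give
\[
\liminf_{k\to\infty}\ \inf_{(x,y)\in S_k}P_{x,y}(\cE_k)\ge q^2\Pr(H).
\]
By the reflection principle,
\[
\Pr(H)=\Pr\bigl\{|W(A-1)-\sqrt A\,|<1\bigr\}\sim\sqrt{\frac2{\pi eA}}
\qquad(A\to\infty).
\]
Choose $A$ so large that $q^2\Pr(H)>A^{-2/3}$.
\end{proof}

Fix this $A$, and fix $K\ge k_0$ for which \eqref{forkevent} holds. For
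$n>K$ define the escape event
\[
G_n=\bigl\{\beta>\gamma_n,\ \tilde\beta>\tilde\gamma_n,\
Z_j\ne\Ztil_j\text{ for }K\le j\le n\bigr\}.
\]

\begin{lemma}\label{escape}
$P_{0,0}(G_n)\ge cn^{-2/3}$ for all $n>K$.
\end{lemma}

\begin{proof}
Let $K_i=A^iK$. Let $\cA_0$ be the event in \eqref{forkevent}, and put
$\cA_{i+1}=\cA_i\cap\{\Theta_{K_i}\in\cE_{K_i}\}$. The event $\cA_i$ is
determined by the walks up to their entry points at level $K_i$, and on it
these entry points form a pair in $S_{K_i}$. The quenched probability of
$\cE_{K_i}$ depends only on sites of level at least $K_i$. Hence
\eqref{restart} and Lemma \ref{scale} give
$P_{0,0}(\cA_{i+1})\ge A^{-2/3}P_{0,0}(\cA_i)$.

Let $J$ be minimal with $K_J\ge n$, so that $A^J\le An$. On $\cA_J$ neither
walk goes below level $0$ before reaching level $n$. If $i<J$ and
$K_i\le j\le K_{i+1}$, then $Z_j$ and $\Ztil_j$ lie on the two disjoint
paths provided by $\cE_{K_i}$. Thus $\cA_J\subset G_n$, and
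$P_{0,0}(G_n)\ge(An)^{-2/3}P_{0,0}(\cA_0)$.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We may assume $n>K$. For $0\le k\le n$ let $L_k$ be the event that
$Z_k=\Ztil_k$ and that the restarted pair $\Theta_k$, translated by $-Z_k$,
belongs to $G_n$. Since $G_n$ forbids backtracking, \eqref{restart} applies,
and shift invariance gives
\[
P_{0,0}(L_k)=P_{0,0}\{Z_k=\Ztil_k\}\,P_{0,0}(G_n).
\]
On $L_k$ we have $Z_j\ne\Ztil_j$ for
$\ell(Z_k)+K\le j\le\ell(Z_k)+n$. Since $k\le\ell(Z_k)<k+R$, this covers all
$j$ with $k+K+R\le j\le n$, and $L_j$ fails for each such $j$. So at most
$K+R$ of the events $L_0,\dots,L_n$ can occur together. Summing over $k$,
\[
I_n\,P_{0,0}(G_n)\le K+R .
\]
Now apply Lemma \ref{escape}.
\end{proof}

Only Lemma \ref{fork} is still needed to complete the proof of Theorem
\ref{main}.

\appendix

\section{Separating two paths}\label{app}

\begin{proof}[Proof of Lemma \ref{fork}]
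By (R), with positive probability $\w_0$ charges at least two nonzero steps.
Fix distinct nonzero $z,z'$ with $\E[\pi_{0,z}\pi_{0,z'}]>0$. We construct
two self-avoiding paths with steps in $\cJ$ that share an initial
\emph{stem}, leave its last site by the steps $z$ and $z'$, and never meet
again. Every finite initial portion of such a pair has positive averaged
probability. Indeed, this probability is a product over sites of factors
$\E\pi_{0,y}$ or $\E\pi_{0,y}^2$ with $y\in\cJ$, and at most one factor
$\E[\pi_{0,z}\pi_{0,z'}]$.

Let $L\ge1$ be an integer and $M=R(L+3)$. For the moment place the last site
of the stem at the origin. We choose a step $b\in\cJ$, a linear functional
$\phi$ with $\phi(a)=0$ and $\phi(b)=1$, the stem, and two short branches.
Neither $b$ nor $\phi$ depends on $L$.

\emph{Case 1: neither $z$ nor $z'$ lies in $\R a$.} Choose $\phi$ that
vanishes at $a$ but not at $z$ or $z'$. After relabeling $z,z'$ and scaling
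$\phi$, we have $\phi(z)=1\ge|\phi(z')|>0$. Put $b=z$. The stem is $a^M$ and
the branches are the single steps $z$ and $z'$.

\emph{Case 2: one of them, say $z$, lies in $\R a$.} If $z'\notin\R a$, put
$b=z'$ and take the branches $zb$ and $z'$. If $z'\in\R a$, use (R) to pick
$b\in\cJ\setminus\R a$ and take the branches $zb$ and $z'b$. The stem is
$a^Mb$, and $\phi$ is any linear functional with $\phi(a)=0$ and
$\phi(b)=1$. Both branches end on the line $b+\R a$, and every other site of
the stem and branches has $\phi\in\{-1,0\}$.

In both cases the stem and branches visit no site twice. The branches end at
distinct sites $x,x'$ with $\phi(x')\le\phi(x)=1$, and no other site used so
far has $\phi\ge1$ or $\phi=\phi(x')$. If $\phi(x')=1$, name the endpoints
so that $\ell(x)\le\ell(x')$. Continue from $x$ with $b^Laaa\cdots$ and from
$x'$ with $aaa\cdots$. The new sites of the first path have $\phi\ge2$.
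Those of the second have $\phi=\phi(x')$ and level above $\ell(x')$, so they
differ from $x$. The two paths are therefore as required.

Now translate the paths so that they start at $0$. Each takes at most $L+3$
steps between its initial run $a^M$ and its final run of $a$-steps. By the
choice of $M$, neither goes below level $0$. Both enter level
$K=R(M+L+3)+1$ during their final runs, so along these paths
\begin{equation}\label{gap}
|\phi(Z_K-\Ztil_K)|\ge L,\qquad|\ell(Z_K-\Ztil_K)|<R .
\end{equation}

Define $w$ by $w\cdot y=\phi(y)-\phi(v)\ell(y)/\ell(v)$, so that
$w\cdot v=0$. If $w^t\kD w=0$, Lemma \ref{degen} would give
$w\cdot a=w\cdot b=0$. The first equation forces $\phi(v)=0$, and then
$w\cdot b=1$, a contradiction. Hence we can multiply $w$ by a positive
constant to arrange $2w^t\kD w=\ell(v)$. By \eqref{gap},
$|w\cdot(Z_K-\Ztil_K)|\ge cL-C$ along the two paths. Since $L\le K\le CL$,
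this exceeds $\sqrt K$ for all large $L$, which proves \eqref{forkevent}
for infinitely many $K$.
\end{proof}

\end{document}
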